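\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\dbar}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title[Failure and stability of the $\dbar\,\dbar^\Lambda$-Lemma]{Failure and stability of the $\dbar\,\dbar^\Lambda$-Lemma for symplectic $(1,1)$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symplectic $(1,1)$-form, the $\dbar\,\dbar^\Lambda$-Lemma of Tomassini and Wang amounts to the Hard Lefschetz Condition on Dolbeault cohomology. We show that it can fail on a product of two curves and on a rational threefold. On products of curves it can fail in all non-trivial bidegrees at once, with arbitrarily large kernels. We also construct a threefold which satisfies the $\partial\dbar$-Lemma and has symplectic $(1,1)$-forms, none of which satisfies the $\dbar\,\dbar^\Lambda$-Lemma. In each case the dimension is the least possible. Finally, we prove the stability theorem of Tomassini and Wang with the $\partial\dbar$-Lemma replaced by degeneration of the Fr\"olicher spectral sequence at $E_1$, and we show that this covers new manifolds.
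\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold, the Hodge decomposition and the Hard Lefschetz theorem come from the same identities. Without a K\"ahler metric they become separate conditions. The first is governed by the $\partial\dbar$-Lemma \cite{DGMS}, the second by symplectic Hodge theory \cite{Ma,Yan}. Both make sense on a compact complex $n$-fold $X$ with a \emph{symplectic $(1,1)$-form}, that is, a pseudo-K\"ahler form $\omega$. In this setting Tomassini and Wang \cite{TW0,TW} introduced the \emph{$\dbar\,\dbar^\Lambda$-Lemma} and showed that it holds exactly when the maps
\begin{equation}\label{eq:HL}
L^{n-p-q}:H^{p,q}_{\dbar}(X)\longrightarrow H^{n-q,n-p}_{\dbar}(X),\qquad L:=\omega\wedge,\quad p+q\le n,
\end{equation}
are isomorphisms. By \cite[Theorem C]{TW}, this property survives small changes of $\omega$, and it survives small changes of the complex structure when $X$ satisfies the $\partial\dbar$-Lemma. They asked whether it is independent of $\omega$ altogether, in particular on K\"ahler manifolds \cite[Question 1]{TW}, and whether it follows from the $\partial\dbar$-Lemma \cite[Question 2]{TW}.

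Without the requirement that the form be of type $(1,1)$, Cho \cite{Cho} had found symplectic forms violating the Hard Lefschetz Condition on K\"ahler threefolds, such as $\PP^1$-bundles over K3 surfaces. Recently, in work on CR manifolds, Takeuchi \cite[Section 4.2]{Ta} gave such a form of type $(1,1)$ on a $\PP^1$-bundle over an abelian surface, with a kernel in bidegree $(1,1)$. His threefold is projective, so it answers both questions negatively in dimension $n\ge3$. It leaves open the case of K\"ahler surfaces and that of simply connected manifolds. Our first theorem settles both, and determines the dimensions, signatures and bidegrees in which \eqref{eq:HL} can fail on a K\"ahler manifold. Write $K^{p,q}(X,\omega)$ for the kernel of \eqref{eq:HL}.

\begin{thmA}
Let $n\ge2$ and $0<s<n$.
\begin{enumerate}
\item For every $m\ge1$ there are a product $X$ of $n$ compact Riemann surfaces and an integral symplectic $(1,1)$-form $\omega$ on $X$, of signature $(n-s,s)$, such that
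$$\dim K^{p,q}(X,\omega)\ge m\qquad\text{for all $p,q\ge0$ with }0<p+q<n.$$
For $n=2$, the form $\omega$ lies in a smooth family of symplectic $(1,1)$-forms whose other members all satisfy the $\dbar\,\dbar^\Lambda$-Lemma.
\item If $n\ge3$, there is a smooth rational projective $n$-fold with an integral symplectic $(1,1)$-form of signature $(n-s,s)$ which violates the $\dbar\,\dbar^\Lambda$-Lemma. For $n=3$ one can take a $\PP^1$-bundle over $\PP^1\times\PP^1$.
\end{enumerate}
\end{thmA}

None of these ranges can be enlarged. A definite form is K\"ahler up to sign, and \eqref{eq:HL} is always bijective for $p+q\in\{0,n\}$. In particular, nothing can fail on a simply connected K\"ahler surface.

Part (1) rests on a version of type $(1,1)$ of the inflation of Lalonde and McDuff \cite{LM}. For part (2) we start from a bundle over an abelian surface of the kind used by Cho and Takeuchi. We descend it to $\PP^1\times\PP^1$ as a direct image, in the manner of Schwarzenberger \cite{Sch}. The main point is to smooth the resulting singular metric while keeping the curvature small along both rulings.

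A K\"ahler manifold always has some form satisfying the $\dbar\,\dbar^\Lambda$-Lemma. One may therefore still hope that the $\partial\dbar$-Lemma implies the $\dbar\,\dbar^\Lambda$-Lemma for a well chosen $\omega$. This is false as well.

\begin{thmB}
Let $n\ge3$ and $0<s<n$. There is a compact complex $n$-fold $X$ which satisfies the $\partial\dbar$-Lemma and has a symplectic $(1,1)$-form of signature $(n-s,s)$, such that
$$c^{n-2}:H^2(X,\C)\longrightarrow H^{2n-2}(X,\C)$$
has a non-zero kernel for every $c\in H^2(X,\C)$. In particular, no symplectic $(1,1)$-form on $X$ satisfies the $\dbar\,\dbar^\Lambda$-Lemma.
\end{thmB}

The dimension is again optimal: a surface satisfying the $\partial\dbar$-Lemma has even $b_1$, hence is K\"ahler \cite[Theorem IV.3.1]{BHPV}. Finite quotients of the Iwasawa manifold were used by Bazzoni, Fern\'andez and Mu\~noz \cite{BFM} to rule out Lefschetz classes, and by Angella, Suwa, Tardini and Tomassini \cite{ASTT} to obtain the $\partial\dbar$-Lemma. We use both ideas. On the resolved quotient of \cite{BFM} the complex and symplectic structures are not compatible. We avoid resolutions by a base change which makes the action free.

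Our last result strengthens parts (1) and (2) of \cite[Theorem C]{TW}.

\begin{thmC}
Let $X_t=(X,J_t)$ be a smooth family of compact complex $n$-folds, and let $\omega_t$ be symplectic $(1,1)$-forms on $X_t$ depending smoothly on $t$. Assume that $(X_0,\omega_0)$ satisfies the $\dbar\,\dbar^\Lambda$-Lemma.
\begin{enumerate}
\item The $\dbar\,\dbar^\Lambda$-Lemma holds on $(X_t,\omega_t)$ for every sufficiently small $t$ such that $h^{p,q}(X_t)=h^{p,q}(X_0)$ for $p+q<n$.
\item If the Fr\"olicher spectral sequence of $X_0$ degenerates at $E_1$, the $\dbar\,\dbar^\Lambda$-Lemma holds for all sufficiently small $t$.
\item There is a threefold $(X_0,\omega_0)$ to which {\rm(2)} applies and which does not satisfy the $\partial\dbar$-Lemma.
\end{enumerate}
\end{thmC}

Parts (1) and (2) are short applications of Kodaira--Spencer theory \cite{KS}. The work lies in part (3), which uses an analogue of the Nakamura manifold over a curve of genus two.

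Section \ref{se:pre} collects the tools. Sections \ref{se:curves} and \ref{se:rat} construct the surface and the rational threefold. In Section \ref{se:AB} we construct the threefold of Theorem B and prove Theorems A and B. Theorem C is proved in Section \ref{se:def}.

\medskip

\textbf{Remark}: As in the proof of \cite[Theorem C]{TW}, the forms on the nearby fibres are part of the data in Theorem C. Latorre and Ugarte \cite{LU} showed that they exist when $X_0$ satisfies the $\partial\dbar$-Lemma, but not for every pseudo-K\"ahler $X_0$.

\medskip

\textbf{Question}: \emph{Can the manifold in Theorem B be chosen simply connected?}

\section{Preliminaries and notation}\label{se:pre}

All manifolds are connected. A symplectic $(1,1)$-form is a real, closed, non-degenerate $(1,1)$-form. It has \emph{signature} $(n-s,s)$ if its Hermitian matrix has $s$ negative eigenvalues. It is \emph{integral} if its class comes from $H^2(X,\Z)$. Throughout, $E:=\C/\Z[i]$.

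Let $\Lambda$ be the symplectic adjoint of $L$ and put $\dbar^\Lambda:=[\dbar,\Lambda]$. The $\dbar\,\dbar^\Lambda$-Lemma is the equality
$$\ker\dbar\cap\ker\dbar^\Lambda\cap({\rm Im}\,\dbar+{\rm Im}\,\dbar^\Lambda)={\rm Im}\,\dbar\,\dbar^\Lambda .$$
We use it only through the following result.

\begin{theorem}[{\cite[Theorem 4.1]{TW}}]\label{th:TW}
A compact complex manifold with a symplectic $(1,1)$-form satisfies the $\dbar\,\dbar^\Lambda$-Lemma if and only if all the maps \eqref{eq:HL} are isomorphisms.
\end{theorem}

If $X$ satisfies the $\partial\dbar$-Lemma, then $d$-closed representatives of pure type identify the Dolbeault and de Rham cohomology rings \cite{DGMS}. In that case the condition in Theorem \ref{th:TW} is the usual Hard Lefschetz Condition for $[\omega]\in H^2(X,\C)$.

The next three lemmas are standard. We include their short proofs.

\begin{lemma}\label{le:prod}
Let $(X,\omega)$ and $(X',\omega')$ be compact, of dimensions $n$ and $n'$. Let $0\ne b\in H^{p',q'}_{\dbar}(X')$ satisfy $p'+q'\le n'$ and $L^{n'-p'-q'+1}b=0$. Then $a\mapsto a\otimes b$ embeds $K^{p,q}(X,\omega)$ into $K^{p+p',q+q'}(X\times X',\omega+\omega')$.
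\end{lemma}

\begin{proof}
Injectivity follows from the K\"unneth formula. Put $k=n-p-q$ and $k'=n'-p'-q'$. Each term $L^ja\otimes L^{j'}b$ in the expansion of $L^{k+k'}(a\otimes b)$ has $j\ge k$ or $j'\ge k'+1$, so it vanishes.
\end{proof}

\begin{lemma}\label{le:ddbar}
Let $\mathcal H$ be a bigraded space of $d$-closed forms on a compact complex manifold $X$. Suppose that $\mathcal H$ is stable under conjugation and maps isomorphically onto $H_{\dbar}(X)$. Then $X$ satisfies the $\partial\dbar$-Lemma, and $\mathcal H\simeq H^\bullet(X,\C)$.
\end{lemma}

\begin{proof}
The inclusion of $(\mathcal H,0,0)$ into the double complex of forms is an isomorphism on $E_1$. Hence the Fr\"olicher spectral sequence degenerates at $E_1$, and $\mathcal H\simeq H^\bullet(X,\C)$ with Hodge filtration $F^p=\bigoplus_{r\ge p}\mathcal H^{r,\bullet}$. Since $\ov{\mathcal H^{p,q}}=\mathcal H^{q,p}$, this filtration defines a Hodge structure of weight $k$ on $H^k$. These two properties are equivalent to the $\partial\dbar$-Lemma \cite[Section 5]{DGMS}.
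\end{proof}

\begin{lemma}\label{le:fib}
Let $\pi:X\to C$ be a holomorphic submersion of a compact threefold onto a curve, whose fibres are complex tori. Suppose that over each member of an open cover of $C$ we are given two $(1,0)$-forms which restrict to a basis of holomorphic $1$-forms on every fibre. Suppose that on overlaps these pairs differ by locally constant matrices. Let $\mathcal A$ consist of the forms which, locally over $C$, are polynomials in the given forms and their conjugates, with coefficients pulled back from $C$. If $d\mathcal A\subset\mathcal A$, then the inclusion induces $H_{\dbar}(\mathcal A)\simeq H_{\dbar}(X)$.
\end{lemma}

\begin{proof}
Filter both complexes by the powers of the ideal generated by the $1$-forms pulled back from $C$. For the full complex, the graded pieces are smooth families of forms on the fibres with values in $\bigwedge^rT^*C\otimes\C$. The induced differential is, up to sign, the fibrewise $\dbar$. Choose a smooth family of flat K\"ahler metrics on the fibres. The graded pieces of $\mathcal A$ are then the families of harmonic forms. The harmonic spaces have constant dimension, so the harmonic projections and Green operators vary smoothly \cite{KS}. Thus the inclusion is a quasi-isomorphism on each graded piece. The filtration is finite, and the lemma follows.
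\end{proof}

\section{Symplectic $(1,1)$-forms on products of curves}\label{se:curves}

\subsection{Inflation along the diagonal}
Let $C$ be a curve of genus two, written as a quotient of the unit disc. By Gauss--Bonnet, the form
$$\sigma:=\frac{i}{2\pi}\frac{dz\wedge d\bar z}{(1-|z|^2)^2}$$
has integral $1$ on $C$. Let $\sigma_1,\sigma_2$ be its two pull-backs to $C\times C$, and let $\Delta$ be the diagonal.

\begin{proposition}\label{pr:infl}
There is a smooth family $\{\omega_t\}_{t\ge0}$ of symplectic $(1,1)$-forms of signature $(1,1)$ on $C\times C$ with
$$[\omega_t]=[\sigma_1]-2[\sigma_2]+t[\Delta].$$
\end{proposition}

\begin{proof}
The function
$$x(z,w):=\frac{|z-w|^2}{(1-|z|^2)(1-|w|^2)}$$
is an increasing function of the hyperbolic distance between $z$ and $w$. For small $x_0>0$ it therefore descends to a smooth function on a tubular neighbourhood $\{x<2x_0\}$ of $\Delta$. Put
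$$\tau:=\frac{i}{2\pi}\frac{\partial x\wedge\dbar x}{x}.$$
Writing $x=|f|^2e^g$ with $f=z-w$, we get $\tau=\frac i{2\pi}e^g(df+f\partial g)\wedge\ov{(df+f\partial g)}$. So $\tau$ is smooth and $\tau^2=0$. Moreover,
$$(1-|z|^2)^2\Big|\frac{\partial\log x}{\partial z}\Big|^2=\frac{|1-\bar zw|^2}{|z-w|^2}=\frac{1+x}{x},$$
and the same holds for $w$. Hence
\begin{equation}\label{eq:tau}
\tau\wedge\sigma_1=\tau\wedge\sigma_2=(1+x)\,\sigma_1\wedge\sigma_2 .
\end{equation}

Fix a smooth non-increasing function $\chi$ on $[0,\infty)$ with $\chi(0)=1$ and $\chi=0$ on $[x_0,\infty)$. Define $r=r_t(x)\ge0$ by
\begin{equation}\label{eq:r}
(1+x)\,r(r+1)=t(t+1)\chi(x).
\end{equation}
Then $r$ is smooth in $(t,x)$, $r(0)=t$, and $r=0$ for $x\ge x_0$. With $r'=dr/dx$, set
$$\omega_t:=(1-r)\sigma_1-(2+r)\sigma_2-r'\tau ,$$
extended by $\sigma_1-2\sigma_2$ outside the tubular neighbourhood.

The Poincar\'e--Lelong formula gives $\frac i{2\pi}\partial\dbar\log x=\sigma_1+\sigma_2+\delta_\Delta$, where $\delta_\Delta$ is the current of integration. Thus, as currents,
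$$\omega_t=\sigma_1-2\sigma_2+t\,\delta_\Delta-\frac i{2\pi}\,d\big(r\,\dbar\log x\big).$$
So $\omega_t$ is closed and has the stated class. Finally, \eqref{eq:tau} and the derivative of \eqref{eq:r} give
\begin{align*}
\tfrac12\omega_t^2&=\big(r^2+r-2+(1+x)(2r+1)r'\big)\,\sigma_1\wedge\sigma_2\\
&=\big(t(t+1)\chi'(x)-2\big)\,\sigma_1\wedge\sigma_2 .
\end{align*}
This is negative everywhere, so $\omega_t$ has signature $(1,1)$.
\end{proof}

\subsection{Passing to an unramified cover}
Fix $m\ge1$ and a connected unramified cover $\pi:C'\to C$ of degree $m+1$. The curve $C'$ has genus $m+2$. On $S:=C'\times C$ consider the symplectic $(1,1)$-forms $\Omega_t:=(\pi\times{\rm id})^*\omega_t$.

\begin{theorem}\label{th:surface}
For $t\ge0$, the pair $(S,\Omega_t)$ satisfies the $\dbar\,\dbar^\Lambda$-Lemma if and only if $t\ne2$. The form $\Omega_2$ is integral, and
$$\dim K^{1,0}(S,\Omega_2)=\dim K^{0,1}(S,\Omega_2)=m.$$
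\end{theorem}

\begin{proof}
Integrality follows from Proposition \ref{pr:infl}. Only the bidegrees $(1,0)$ and $(0,1)$ need to be examined, and conjugation exchanges them. By Serre duality, $L:H^{1,0}\to H^{2,1}$ is a map between spaces of equal dimension, whose kernel is the radical of the Hermitian form
$$B_t(\phi):=\int_S\Omega_t\wedge i\phi\wedge\bar\phi .$$
Write $\phi=\phi_1+\phi_2$ with $\phi_1\in H^{1,0}(C')$ and $\phi_2\in H^{1,0}(C)$. On either curve put $\|\psi\|^2=\int i\psi\wedge\bar\psi$. The preimage of $\Delta$ is the graph of $\pi$, so
$$B_t(\phi)=(m+1)\|\phi_2\|^2-2\|\phi_1\|^2+t\|\phi_1+\pi^*\phi_2\|^2 .$$
Decompose $\phi_1=\phi_0+\pi^*\phi_3$, where $\phi_0$ lies in the orthogonal complement of $\pi^*H^{1,0}(C)$. This complement has dimension $m$, and
$$B_t(\phi)=(t-2)\|\phi_0\|^2+(m+1)\big(\|\phi_2\|^2-2\|\phi_3\|^2+t\|\phi_2+\phi_3\|^2\big).$$
The form in parentheses is non-degenerate, since $(t+1)(t-2)-t^2=-t-2\ne0$. So the radical is zero for $t\ne2$ and has dimension $m$ for $t=2$. Now apply Theorem \ref{th:TW}.
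\end{proof}

\section{Symplectic $(1,1)$-forms on a rational threefold}\label{se:rat}

Let $Q:=\PP^1\times\PP^1$. We call the curves $\PP^1\times\{{\rm pt}\}$ \emph{horizontal lines} and the curves $\{{\rm pt}\}\times\PP^1$ \emph{vertical lines}. Most of this section is the proof of the following statement.

\begin{proposition}\label{pr:bundle}
There are a Hermitian holomorphic vector bundle $V$ of rank two on $Q$, with $c_1(V)=0$ and $c_2(V)=30$, and an area form $\nu$ on $\PP^1$ with $\int\nu=2$, such that the curvature $\Theta$ of $V$ satisfies
\begin{equation}\label{eq:bound}
-\nu<\frac{i}{2\pi}\langle\Theta v,v\rangle<\nu,\qquad |v|=1,
\end{equation}
on every horizontal and every vertical line.
\end{proposition}

No bound is required on the mixed components of $\Theta$. This is what allows $c_2$ to be large.

\subsection{A direct image bundle}
Put $N:=8\pi$ and $\varphi(z,w):=N(z\bar w+\bar zw)$. For $\ell=(\lambda,\mu)$ in $G:=(\frac12\Z[i])^2$ and a function $s$ on $\C^2$, set
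$$(T_\ell s)(z,w):=e^{-N(z\bar\mu+w\bar\lambda+{\rm Re}\,\lambda\bar\mu)}\,s(z+\lambda,w+\mu).$$
Since $N\,{\rm Im}(\lambda\bar\mu'+\mu\bar\lambda')\in2\pi\Z$ for $\ell,\ell'\in G$, this is an action of $G$. It is isometric for the metric $|s|^2e^{-\varphi}$. The functions invariant under $\Z[i]^2$ are the sections of a Hermitian holomorphic line bundle $M$ on $E\times E$, with
$$c_1(M)=4i\,[dz\wedge d\bar w+dw\wedge d\bar z],\qquad c_1(M)^2=-128 .$$
The bundle $M$ is flat on each curve $z={\rm const}$ and on each curve $w={\rm const}$.

The involution $(\iota s)(z,w):=s(-z,-w)$ satisfies $\iota T_\ell\iota=T_{-\ell}$. Hence it acts on $M$, where it commutes with $G$. It is the identity on the fibre over the origin, and therefore on the fibres over all $16$ fixed points.

Let $f:E\times E\to Q$ be the product of two copies of $E\to E/\{\pm1\}=\PP^1$. Let $W$ be the $\iota$-invariant part of $f_*M$. The group $G$ acts on $W$ and permutes the four branch points of each factor transitively. It therefore suffices to describe $W$ near the images of $z=0$ and $w=0$. There we use the coordinates
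$$a:=z^2,\qquad b:=w^2 .$$
Near $(a,b)=(0,0)$, the sheaf $W$ is free with basis $1,zw$. Near a point with $a=0$ whose second coordinate is not a branch point, we choose a local branch of $w$, and then $W$ is free with basis $1,z$. Thus $W$ is a vector bundle of rank two. Off the branch locus it has the $G$-invariant metric
$$h_0(s):=\tfrac12\big(|s|^2e^{-\varphi}\big)(z,w)+\tfrac12\big(|s|^2e^{-\varphi}\big)(-z,w),$$
which is flat along horizontal and vertical lines. It degenerates on the branch locus.

\subsection{Smoothing the metric}
Fix a smooth positive radial function $\rho$ on $\C$ such that $\log\rho$ is subharmonic and $\rho(a)=|a|$ for $|a|\ge1$. Since $\log\rho$ is convex and non-decreasing in $\log|a|$, we have $|a|\le\rho(a)\le1$ for $|a|\le1$. For small $\eps>0$ put
$$\rho_\eps(a):=\eps\rho(a/\eps),\qquad\kappa_\eps:=\frac i{2\pi}\partial\dbar\log\rho_\eps .$$
The form $\kappa_\eps$ is non-negative, is supported in $|a|\le\eps$, and has integral $\frac12$. Let $D_r\subset\PP^1$ be the union of the disc $\{|a|<r\}$ and its translates around the other three branch points. We define a metric $h_\eps$ on three kinds of open sets.

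\smallskip

\emph{The outer region.} On the complement of
$$(\ov D_\eps\times\PP^1)\cup(\PP^1\times\ov D_\eps)\cup(\ov D_{3\eps}\times\ov D_{3\eps})$$
put $h_\eps:=h_0$.

\smallskip

\emph{The strips.} The function $e_1:=e^{Nz\bar w}$ is invariant under $\iota$ and under all $T_{(0,\mu)}$, and $|e_1|^2=e^\varphi$. On $\{|a|<2\eps\}\times(\PP^1\setminus\ov D_{3\eps})$ put
\begin{equation}\label{eq:strip}
h_\eps\big((u+vz)e_1\big):=|u|^2+\rho_\eps(a)|v|^2 .
\end{equation}
Changing the branch of $w$ changes at most the sign of $v$, so this is well defined and invariant under the $T_{(0,\mu)}$. On $(\PP^1\setminus\ov D_{3\eps})\times\{|b|<2\eps\}$ use the symmetric formula, with $e_2:=e^{N\bar zw}$.

\smallskip

\emph{The boxes.} Fix a smooth real function $\chi$ equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Define the smooth function
\begin{equation}\label{eq:psi}
\psi(a,b):=\chi(|b|)\frac{\bar b}{|b|}+\chi(|a|)\big(1-\chi(|b|)\big)\frac{\bar a}{|a|},
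\end{equation}
and let $e_3:=\exp\big(Nzw\,\psi(a/\eps,b/\eps)\big)$. On $\{|a|<4\eps,\ |b|<4\eps\}$ put
\begin{equation}\label{eq:box}
h_\eps\big((u+vzw)e_3\big):=|u|^2+\rho_\eps(a)\rho_\eps(b)|v|^2 .
\end{equation}

We transport these definitions by $G$ to the other strips and boxes. Together with the outer region, they cover $Q$.

\begin{lemma}
These formulas define a smooth Hermitian metric $h_\eps$ on $W$.
\end{lemma}

\begin{proof}
In the bases $1,z$ and $1,zw$, multiplication by $z$ and by $zw$ have the matrices
$$\begin{pmatrix}0&a\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&ab\\1&0\end{pmatrix}.$$
Multiplication by $e_1$, respectively $e_3$, is the exponential of a smooth multiple of this matrix. It is therefore a smooth local automorphism of $W$, and \eqref{eq:strip} and \eqref{eq:box} are smooth metrics.

We now check the overlaps. Distinct strips are disjoint, and so are distinct boxes. Note that
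$$zw\,\bar b/|b|=z\bar w,\qquad zw\,\bar a/|a|=\bar zw .$$
Where the box meets the first strip, $|b|>3\eps$. There $e_3=e_1$ and $\rho_\eps(b)=|w|^2$, so \eqref{eq:strip} and \eqref{eq:box} agree. Where it meets the second strip, $|b|<2\eps$ and $|a|>3\eps$. There $e_3=e_2$, and the same argument applies.

Where the box meets the outer region, $|a|,|b|>\eps$ and $\max(|a|,|b|)>3\eps$. The two cut-off coefficients in $\psi(a/\eps,b/\eps)$ then add up to $1$, so $|e_3|^2=e^\varphi$. Hence
$$h_0\big((u+vzw)e_3\big)=\tfrac12|u+vzw|^2+\tfrac12|u-vzw|^2=|u|^2+|ab|\,|v|^2,$$
which is \eqref{eq:box}. The same computation with $e_1$ or $e_2$ treats the overlap of a strip with the outer region.
\end{proof}

\begin{lemma}\label{le:curv}
We have $\det W\simeq\OO(-2,-2)$. For small $\eps$, the trace-free part of the curvature of $h_\eps$ satisfies \eqref{eq:bound} for some area form $\nu$ of integral $2$.
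\end{lemma}

\begin{proof}
We compute $\frac i{2\pi}\Theta$ along the lines in each region. On the outer region it vanishes.

Consider the first strip. Along a horizontal line, $e_1,ze_1$ is a holomorphic frame, so $\frac i{2\pi}\Theta={\rm diag}(0,-\kappa_\eps)$. A horizontal line whose second coordinate lies outside $D_{4\eps}$ meets only the outer region and four such strips. So $W$ has degree $-2$ on it. The same holds for vertical lines, which gives $\det W$.

Along a vertical line in the first strip, $e_1$ and $\rho_\eps(a)^{-1/2}ze_1$ form a unitary frame. In this frame the $\dbar$-operator has the constant matrix
$$B\,d\bar w,\qquad B=N\begin{pmatrix}0&a\rho_\eps^{-1/2}\\ \rho_\eps^{1/2}&0\end{pmatrix}.$$
The curvature is $[B,B^*]\,dw\wedge d\bar w$. The eigenvalues of $[B,B^*]$ are $\pm N^2(\rho_\eps-|a|^2/\rho_\eps)$, and their absolute value is at most $N^2\eps$. The second strip is symmetric.

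In the box put $a=\eps a'$ and $b=\eps b'$, and use the holomorphic frame $1,zw/\eps$. Then $h_\eps$ is obtained from the metric ${\rm diag}(1,\rho(a')\rho(b'))$ by the automorphism
$$\exp\left(\eps N\psi(a',b')\begin{pmatrix}0&a'b'\\1&0\end{pmatrix}\right).$$
As $\eps\to0$, this automorphism tends to the identity in $C^2$ on the fixed compact set $|a'|,|b'|\le4$. So along horizontal lines the trace-free part of $\frac i{2\pi}\Theta$ has operator norm at most
$$\tfrac12\kappa_\eps+\delta(\eps)\,\eps^{-2}\,i\,da\wedge d\bar a,\qquad\text{where }\delta(\eps)\to0 .$$
The same bound holds along vertical lines, with $b$ in place of $a$.

Altogether, on every line the trace-free part is bounded by
$$\nu_\eps:=\sum\Big(\tfrac12\kappa_\eps+\frac{\delta(\eps)}{\eps^2}\mathbf 1_{\{|a|\le4\eps\}}\,i\,da\wedge d\bar a\Big)+\frac{N^2\eps}{2\pi}\mathbf 1_{\PP^1\setminus D_{3\eps}}\,i\,dz\wedge d\bar z,$$
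where the sum runs over the four branch points. The form $i\,dz\wedge d\bar z$ has integral $1$ on $E/\{\pm1\}$. Hence $\int\nu_\eps\to1$. Fix $\eps$ with $\int\nu_\eps<2$. The coefficient of $\nu_\eps$ is bounded and upper semicontinuous, so there is a smooth form $\nu>\nu_\eps$ of integral $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:bundle}]
The holomorphic Euler characteristic of $M$ is $\frac12c_1(M)^2=-64$. By the holomorphic Lefschetz formula \cite{AB}, each of the $16$ fixed points contributes $1/\det(1-d\iota)=\frac14$ to the alternating trace of $\iota$ on $H^\bullet(E\times E,M)$. The invariant part of this cohomology is $H^\bullet(Q,W)$. So $W$ has Euler characteristic $\frac12(-64+4)=-30$.

Since $\det W=K_Q$, Riemann--Roch gives $-30=2-c_2(W)$, that is, $c_2(W)=32$. Put $V:=W\otimes\OO(1,1)$. Then $\det V$ is trivial and $c_2(V)=32-4+2=30$. Give $\OO(1,1)$ a metric for which $\det V$ is flat. The curvature of $V$ is then the trace-free part of that of $h_\eps$, and Lemma \ref{le:curv} applies.
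\end{proof}

\subsection{The projective bundle}
Let $Z:=\PP(V)$ be the bundle of lines in $V$. It is a smooth rational projective threefold. Let $\vartheta$ be the Chern form of $\OO_Z(1)$ for the induced metric, and let $\nu_1,\nu_2$ be the two pull-backs of $\nu$. For real $k,l\ge2$ put
$$\omega_{k,l}:=\vartheta+\frac k2\,\nu_1-\frac l2\,\nu_2 .$$

\begin{theorem}\label{th:rat}
Each $\omega_{k,l}$ is a symplectic $(1,1)$-form of signature $(2,1)$. It satisfies the $\dbar\,\dbar^\Lambda$-Lemma if and only if $kl\ne15$. The form $\omega_{3,5}$ is integral, and $K^{1,1}(Z,\omega_{3,5})\ne0$.
\end{theorem}

\begin{proof}
At a point $[v]$ with $|v|=1$, the Chern connection splits $TZ$ into the tangent line of the fibre and a copy of $TQ$. By the standard curvature formula for $\OO_Z(1)$, the form $\vartheta$ is the orthogonal sum of the Fubini--Study form and $-\frac i{2\pi}\langle\Theta v,v\rangle$. By \eqref{eq:bound}, the Hermitian $2\times2$ matrix of $\omega_{k,l}$ on $TQ$ has one positive and one negative diagonal entry. Its determinant is therefore negative, whatever the off-diagonal entries are. This proves the first claim.

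Put $x=[\vartheta]$ and $h_j=[\nu_j/2]$. These integral classes generate the cohomology ring, and
$$h_1^2=h_2^2=0,\qquad x^2=-30\,h_1h_2,\qquad\int_Zxh_1h_2=1 .$$
All cohomology has type $(p,p)$, so only the bidegree $(1,1)$ matters. In the basis $x,h_1,h_2$, the pairing $(y,y')\mapsto\int_Z(x+kh_1-lh_2)\,yy'$ has the matrix
$$\begin{pmatrix}-30&-l&k\\-l&0&1\\k&1&0\end{pmatrix},$$
whose determinant is $30-2kl$. The result follows from Poincar\'e duality and Theorem \ref{th:TW}.
\end{proof}

\section{Proofs of Theorems A and B}\label{se:AB}

One more construction is needed for Theorem B. In this section we omit most wedge signs.

\subsection{A twisted Iwasawa manifold}
Let $I$ be the left quotient of the complex Heisenberg group, with product
$$(w_1,w_2,w_3)\cdot(z_1,z_2,z_3)=(w_1+z_1,\ w_2+z_2,\ w_3+z_3+w_1z_2),$$
by the lattice $\Z[i]^3$. As in \cite[Section 6.2]{TW}, give $I$ the complex structure with $(1,0)$-coframe
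$$\alpha:=d\bar z_1,\qquad dz_2,\qquad\beta:=dz_3-z_1dz_2 .$$
The map $z_2:I\to E$ is a holomorphic submersion with tori as fibres. The automorphism $\varrho(z_1,z_2,z_3):=(-iz_1,-z_2,iz_3)$ has order four and multiplies $\alpha$ and $\beta$ by $i$.

Let $\varrho$ act on $E\times E$ by $(y_1,y_2)\mapsto(-y_1,y_2+\frac14)$. This action of $\Z/4$ is free. Take a smooth ample curve $C$ in the quotient. Its preimage $C'$ is smooth and ample. Hence $C'$ is connected and the first projection $g:C'\to E$ is non-constant. Define
$$X:=(C'\times_EI)/\langle\varrho\rangle .$$
The action is free, so $X$ is a compact complex threefold. It is fibred in tori by a submersion $\pi:X\to C$. We identify forms on $X$ with invariant forms on $C'\times_EI$. The holomorphic $1$-form $\theta:=g^*dz_2$ is non-zero, and
$$\varrho^*\theta=-\theta,\qquad d\alpha=0,\qquad d\beta=\theta\bar\alpha .$$
By a \emph{monomial} we mean a product of distinct factors from $\alpha,\bar\alpha,\beta,\bar\beta$, taken up to sign. Up to conjugation, the only non-closed monomials are the following four:
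\begin{equation}\label{eq:mono}
\begin{aligned}
d\beta&=\theta\bar\alpha,& d(\alpha\beta)&=\theta\alpha\bar\alpha,\\
d(\alpha\beta\bar\beta)&=\theta\alpha\bar\alpha\bar\beta,\qquad& d(\beta\bar\beta)&=\theta\bar\alpha\bar\beta-\bar\theta\alpha\beta .
\end{aligned}
\end{equation}
The map $\varrho^*$ multiplies a monomial of bidegree $(p,q)$ by $i^{p-q}$. In particular, for any area form $\omega_C$ on $C$,
\begin{equation}\label{eq:omegaB}
\omega:=\pi^*\omega_C+\alpha\bar\beta+\bar\alpha\beta
\end{equation}
is a symplectic $(1,1)$-form on $X$ of signature $(2,1)$.

\begin{proposition}\label{pr:ddbar}
The threefold $X$ satisfies the $\partial\dbar$-Lemma.
\end{proposition}

\begin{proof}
By Lemma \ref{le:fib}, $H_{\dbar}(X)$ is computed by the invariant part $\mathcal A$ of
$$A^{\bullet,\bullet}(C')\otimes\textstyle\bigwedge\langle\alpha,\bar\alpha,\beta,\bar\beta\rangle .$$
Filter $\mathcal A$ by the number of factors $\beta,\bar\beta$. The graded differential is the operator $\dbar$ of $C'$. So the graded complex has the following basis of cohomology:
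\begin{itemize}
\item[(a)] the forms $\mathsf m$ and $\theta\bar\theta\,\mathsf m$, where $\mathsf m$ is an invariant monomial;
\item[(b)] the forms $h\,\mathsf m$, where $\mathsf m$ is any monomial and $h$ runs through a basis of the antiholomorphic $1$-forms on $C'$ for which $h\,\mathsf m$ is invariant;
\item[(c)] the conjugates of the forms in (b).
\end{itemize}
For $\mathsf m=\alpha\beta$ we choose the basis in (b) to consist of $\bar\theta$ and of forms $h$ with $\int_{C'}h\theta=0$. Set aside the four basis elements
$$\beta\bar\beta,\qquad\theta\bar\alpha\bar\beta=\dbar(\beta\bar\beta),\qquad\bar\theta\alpha\beta,\qquad\theta\bar\theta\alpha\bar\alpha=\dbar(\bar\theta\alpha\beta).$$
They span a $\dbar$-acyclic complex $\mathcal S$, stable under conjugation. We claim that every other basis element becomes $d$-closed after adding invariant terms of the same bidegree with fewer factors $\beta,\bar\beta$.

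The remaining forms in (a) are already closed. By \eqref{eq:mono}, a form in (b) is closed unless $\mathsf m$ is one of $\beta$, $\alpha\beta$, $\alpha\beta\bar\beta$, $\beta\bar\beta$. In these cases $d(h\,\mathsf m)=-h\theta\,\mathsf m'$, where $\mathsf m'$ is respectively $\bar\alpha$, $\alpha\bar\alpha$, $\alpha\bar\alpha\bar\beta$, $\bar\alpha\bar\beta$. We have $\int_{C'}h\theta=0$. For $\mathsf m=\alpha\beta$ this holds by our choice of basis. In the other cases $\varrho^*$ multiplies $h\theta$ by a constant different from $1$.

Hence $h\theta=d\partial u$ for a function $u$ on $C'$, which we may take in the same eigenspace of $\varrho^*$ as $h\theta$. In the first three cases $\mathsf m'$ is closed, and we take
$$h\,\mathsf m+\partial u\wedge\mathsf m' .$$
In the last case $d(\bar\alpha\bar\beta)=\bar\theta\bar\alpha\alpha$, and we take
$$h\beta\bar\beta+\partial u\wedge\bar\alpha\bar\beta+u\,\bar\theta\bar\alpha\alpha .$$
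These forms are closed, invariant and of pure type. For (c) we take their conjugates. This proves the claim.

Let $\mathcal H$ be the span of the closed forms so obtained. It is bigraded and stable under conjugation. The inclusion $\mathcal H\oplus\mathcal S\subset\mathcal A$ is a $\dbar$-quasi-isomorphism, because it is one on the graded complexes. Thus $\mathcal H\simeq H_{\dbar}(X)$, and Lemma \ref{le:ddbar} applies.
\end{proof}

\begin{proposition}\label{pr:noHL}
For every $c\in H^2(X,\C)$ there is a non-zero $y\in H^2(X,\C)$ with $cy=0$.
\end{proposition}

\begin{proof}
Represent $c$ by an element of $\mathcal H$. By the description of $\mathcal H$, this element has the shape
$$\Phi=\xi\bar\beta+\eta\beta+\gamma,\qquad\xi=x_1\alpha+\xi_0,\quad\eta=x_2\bar\alpha+\eta_0 .$$
Here $x_1,x_2\in\C$, the $1$-forms $\xi_0,\eta_0$ on $C'$ are closed, and $\gamma$ contains neither $\beta$ nor $\bar\beta$. Invariance of $\Phi$ gives $\varrho^*\xi=i\xi$ and $\varrho^*\eta=-i\eta$. So $\xi\eta$ is a closed form on $X$. Put $y:=[\xi\eta]$.

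The product $\Phi\,\xi\eta=\gamma\xi\eta$ is a $4$-form without $\beta,\bar\beta$. It therefore equals $\Psi\alpha\bar\alpha$, where $\Psi$ is an invariant $2$-form on $C'$. Up to the differential of an invariant $1$-form, $\Psi$ is a constant multiple of $\theta\bar\theta$. Since $\theta\bar\theta\alpha\bar\alpha=d(\bar\theta\alpha\beta)$, we get $cy=0$.

The restriction of $y$ to a fibre is $x_1x_2[\alpha\bar\alpha]$. So $y\ne0$ whenever $x_1x_2\ne0$, and this holds on a dense subset of $H^2(X,\C)$. The set of $c$ for which multiplication by $c$ is not injective on $H^2$ is closed. It is therefore all of $H^2(X,\C)$.
\end{proof}

\subsection{Proof of Theorem A}
(1) The case $n=2$ is Theorem \ref{th:surface}. In general take $S\times E^{n-2}$ with the integral form
$$\Omega_2+\sum_{j=1}^{n-2}\pm\,i\,dz_j\wedge d\bar z_j ,$$
where exactly $s-1$ of the signs are negative. If $0<p+q<n$, write $(p,q)$ as $(1,0)+(p',q')$ or as $(0,1)+(p',q')$. Then $p'+q'\le n-2$. The class of
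$$dz_1\wedge\dots\wedge dz_{p'}\wedge d\bar z_{p'+1}\wedge\dots\wedge d\bar z_{p'+q'}$$
on $E^{n-2}$ satisfies the hypothesis of Lemma \ref{le:prod}. Hence $\dim K^{p,q}\ge m$.

(2) Take $Z\times(\PP^1)^{n-3}$, with $\pm\omega_{3,5}$ on $Z$ and plus or minus the integral Fubini--Study form on each other factor. Suitable signs give every indefinite signature. By Theorem \ref{th:rat} and Lemma \ref{le:prod} with $b=1$, we have $K^{1,1}\ne0$. \hfill$\Box$

\subsection{Proof of Theorem B}
Take $X\times(\PP^1)^{n-3}$. It satisfies the $\partial\dbar$-Lemma by the K\"unneth formula and Lemma \ref{le:ddbar}, applied to the tensor product of $\mathcal H$ with the harmonic forms of $(\PP^1)^{n-3}$. As above, the form \eqref{eq:omegaB} yields every indefinite signature.

Write a class of degree two as $c=c'+c''$, with $c'$ coming from $X$ and $c''$ from $(\PP^1)^{n-3}$. By Proposition \ref{pr:noHL}, there is $y\ne0$ in $H^2(X,\C)$ with $c'y=0$. Then $c^{n-2}y=(c'')^{n-2}y=0$. The last assertion follows from Theorem \ref{th:TW} and the comment after it. \hfill$\Box$

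\section{Deformations without the $\partial\dbar$-Lemma}\label{se:def}

\subsection{A Nakamura type manifold over a curve of genus two}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\lambda=\frac{3+\sqrt5}2$ and $\lambda^{-1}$. Put $\mu:=\lambda^2$. In $\C^*$, with coordinate $\zeta$, consider the pairwise disjoint segments
$$\Sigma_k^\pm:=\mu^k\,([1,2]\pm i),\qquad k\in\Z .$$
Cut along them. For each $k$, use vertical translation to glue the upper edge of $\Sigma^+_k$ to the lower edge of $\Sigma^-_k$, and the lower edge of $\Sigma_k^+$ to the upper edge of $\Sigma_k^-$. The result is a Riemann surface $\widehat C$. On it $d\zeta$ is a holomorphic $1$-form, with simple zeros at the glued endpoints.

Multiplication by $\mu$ induces an automorphism $\gamma$ of $\widehat C$. The quotient $C:=\widehat C/\langle\gamma\rangle$ is a torus with one handle added, so it has genus two. Glued points are complex conjugate. Hence
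$$u:={\rm Re}\,\zeta,\qquad v:=\log|\zeta|$$
are well defined on $\widehat C$. The function $u$ is harmonic, with $\partial u=\frac12d\zeta$. The function $v$ is locally Lipschitz.

Let $\mathcal L_j$ be the flat line bundle on $C$ whose sections are the functions $F$ on $\widehat C$ with $F\circ\gamma=\lambda^jF$. Thus $u$ is a section of $\mathcal L_2$.

\begin{lemma}\label{le:nontriv}
For $j=\pm1,\pm2$, the Dolbeault cohomology $H_{\dbar}(C,\mathcal L_j)$ is concentrated in total degree one.
\end{lemma}

\begin{proof}
By Serre duality, it suffices to show that none of these four bundles has a non-zero holomorphic section. They have degree zero, so such a section has no zeros. A suitable power of it is then a holomorphic map $F:\widehat C\to\C^*$ with $F\circ\gamma=\mu F$. This induces a non-constant map $C\to\C^*/\mu^\Z$. Its degree $k$ is at least $2$, because $C$ has genus two.

The function $\log|F|$ is harmonic, and $v-\log|F|$ descends to $C$. The Dirichlet principle gives
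$$2\pi k\log\mu=\int_C\big|d\log|F|\big|^2\le\int_C|dv|^2=2\pi\log\mu ,$$
a contradiction.
\end{proof}

The matrix $A$ acts on $T:=E\times E$. Choose linear coordinates $\xi_1,\xi_2$ with $A^*d\xi_1=\lambda\,d\xi_1$ and $A^*d\xi_2=\lambda^{-1}d\xi_2$. The form
$$\omega_T:=i\,(d\xi_1\wedge d\bar\xi_2+d\xi_2\wedge d\bar\xi_1)$$
is $A$-invariant. So for any area form $\omega_C$ on $C$, the sum $\omega:=\omega_C+\omega_T$ is a symplectic $(1,1)$-form on the compact threefold
$$Y:=(\widehat C\times T)/\langle(\gamma,A)\rangle .$$
It remains of type $(1,1)$ when the complex structure of $C$ is deformed.

\begin{theorem}\label{th:Y}
The pair $(Y,\omega)$ satisfies the $\dbar\,\dbar^\Lambda$-Lemma, and the Fr\"olicher spectral sequence of $Y$ degenerates at $E_1$. The $\partial\dbar$-Lemma fails on $Y$.
\end{theorem}

\begin{proof}
Let $U_j$, $|j|\le2$, be the $\lambda^j$-eigenspace of $A^*$ on the constant forms of $T$. By Lemma \ref{le:fib}, the inclusion of the double complex
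$$\bigoplus_{|j|\le2}A^{\bullet,\bullet}(C,\mathcal L_j)\otimes U_{-j}$$
into $A^{\bullet,\bullet}(Y)$ is an isomorphism on $E_1$. In particular,
\begin{equation}\label{eq:HY}
H_{\dbar}(Y)=\bigoplus_{|j|\le2}H_{\dbar}(C,\mathcal L_j)\otimes U_{-j}.
\end{equation}
The spectral sequence of $A^{\bullet,\bullet}(C,\mathcal L_j)$ degenerates at $E_1$. For $j=0$ this is Hodge theory, and for $j\ne0$ it follows from Lemma \ref{le:nontriv}. So the spectral sequence of $Y$ degenerates at $E_1$.

Since $\omega_T$ is non-degenerate, it satisfies the Hard Lefschetz Condition on constant forms. It commutes with $A^*$, so the same holds on each $U_j$, with middle degree two. The form $\omega_C$ satisfies the Hard Lefschetz Condition on each $H_{\dbar}(C,\mathcal L_j)$, with middle degree one. This is clear for $j=0$ and follows from Lemma \ref{le:nontriv} otherwise. Thus each summand of \eqref{eq:HY} is a tensor product of $\mathfrak{sl}_2$-modules, with raising operator $L$ and middle degree three. The maps \eqref{eq:HL} are therefore isomorphisms.

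Finally, the form
$$\partial\big(u\,d\xi_2\wedge d\bar\xi_2\big)=\tfrac12\,d\zeta\wedge d\xi_2\wedge d\bar\xi_2$$
on $Y$ is $\partial$-exact and $d$-closed. By \eqref{eq:HY} it is not $\dbar$-exact, since $d\zeta\ne0$ in $H^{1,0}_{\dbar}(C,\mathcal L_2)$. So it is not $\partial\dbar$-exact.
\end{proof}

\subsection{Proof of Theorem C}
(1) Choose a smooth family of Hermitian metrics, with Dolbeault Laplacians $\Box_t$. Take $\delta>0$ smaller than every positive eigenvalue of $\Box_0$. Let $F^{p,q}_t$ be the span of the eigenforms of $\Box_t$ of type $(p,q)$ with eigenvalue less than $\delta$. By \cite{KS}, for small $t$ this space has dimension $h^{p,q}(X_0)$, and the orthogonal projection $P_t$ onto it depends smoothly on $t$. The maps
\begin{equation}\label{eq:Ft}
F^{p,q}_t\longrightarrow F_t^{n-q,n-p},\qquad\phi\longmapsto P_t(\omega_t^{n-p-q}\wedge\phi),\qquad p+q<n,
\end{equation}
are isomorphisms for $t=0$ by Theorem \ref{th:TW}. Hence they are isomorphisms for all small $t$.

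Suppose that $h^{p,q}(X_t)=h^{p,q}(X_0)$ for $p+q<n$. By Serre duality the same holds for $p+q>n$. Both sides of \eqref{eq:Ft} are then the spaces of harmonic forms, and \eqref{eq:Ft} is the map \eqref{eq:HL} for $(X_t,\omega_t)$. Theorem \ref{th:TW} gives the claim.

(2) By Fr\"olicher's inequality and the degeneration at $t=0$,
$$\sum_{p+q=k}h^{p,q}(X_t)\ge b_k=\sum_{p+q=k}h^{p,q}(X_0).$$
Each $h^{p,q}(X_t)$ is upper semicontinuous in $t$. So all of them are constant near $0$, and (1) applies.

(3) This is Theorem \ref{th:Y}. \hfill$\Box$

\end{document}
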